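\documentclass[a4paper,prl,twocolumn,10pt,aps,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\eqnref}[1]{Eqn.~(\ref{#1})}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact phase-space distributions and broken ergodicity of dye-microcavity photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dye-microcavity photons have been described as ergodic but not quite thermal, because their fitted temperature changes with pump spot size and not with momentum. We derive their full below-threshold phase-space distribution in the standard model of the system, for any excitation profile and absorption rate. An exact identity equates a measure of non-ergodicity to an integral of the ordinary spectrum. It shows that an ergodic gas cannot have a spot-dependent temperature, even on four consecutive energy levels. No steady state with a finite pump spot is ergodic, at any pump power. For a Gaussian spot, with absorption fast compared to loss and slow compared to trap motion, the momentum-resolved spectrum factorises. The fitted temperature is then exactly independent of momentum and rises with spot size, as observed, while orbits of equal energy can differ in occupancy by an arbitrarily large factor. When mirror loss is negligible, the effective temperature far below threshold exceeds half the dye temperature for every pump profile, and this bound is sharp.
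\end{abstract}

\maketitle

Much of the kinetic theory of trapped gases rests on one simplification: states of equal energy are equally occupied. Such a distribution is called ergodic. In atomic gases the assumption is supported by collisions, and it reduces the Boltzmann equation to an equation in energy alone~\cite{Luiten96}. Photons in a dye-filled microcavity thermalise and condense with almost no collisions~\cite{Klaers10a,Klaers10b}. They are absorbed and emitted locally, by molecules which are pumped unevenly. Whether such a gas is ergodic is a separate question from whether its spectrum looks thermal.

Marelic, Walker and Nyman addressed this question with momentum-resolved spectra~\cite{MWN}. They found that the photons move as free particles, with dimensionless interaction strength $\tilde g\lesssim10^{-3}$. Fitting an exponential at each momentum, they obtained a temperature which was nearly the same for all momenta and which grew with the pump spot size. They concluded that ergodicity survives the breakdown of thermal equilibrium.

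The closest theory is that of Keeling and Kirton~\cite{KK}, whose model we use. They showed that far below threshold each mode is populated in proportion to its overlap with the excited molecules. This explains the cold clouds made by small spots~\cite{Marelic15}, and they noted that a point-like spot leaves the odd modes empty. Effective temperatures have since been computed numerically in that model~\cite{Walker18}, and mode competition has been mapped out~\cite{Hesten18,Vlaho21}. Phase-space densities have also been estimated from separate position and momentum images~\cite{Busley22}. To our knowledge the momentum-independent temperature has not been derived, and no general relation between the spectrum and the loss of ergodicity has been given.

We first define the views into phase space and a measure of non-ergodicity, and state the model. We then solve for the momentum-resolved spectrum and derive our main result, \eqnref{eq:law}, which rules out an ergodic gas with a spot-dependent temperature. The Gaussian spot shows why the measured temperature can nevertheless be independent of momentum. Turning to discrete modes, we obtain the exact quantum version, \eqnref{eq:qlaw}, which also applies above threshold. We end with a lower bound on the temperature and a condition for the ground mode to condense first.

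\section{Views into phase space away from equilibrium}

A photon of mass $m$ in an isotropic trap of frequency $\Omega$ has kinetic energy $Q=p^2/2m$, potential energy $V=m\Omega^2r^2/2$, total energy $E=Q+V$ and angular momentum $L$. With $\phi_r$ and $\phi_p$ the directions of ${\bf r}$ and ${\bf p}$,
\begin{align}
\dd^2{\bf r}\,\dd^2{\bf p}=\Omega^{-2}\,\dd Q\,\dd V\,\dd\phi_r\,\dd\phi_p .
\label{eq:measure}
\end{align}
Let $n(Q,E)$ be the average of the distribution $f({\bf r},{\bf p})$ over both directions. Up to constant factors, the direction-averaged momentum-resolved spectrum is $n(Q,E)$, the position-resolved one is $n(E-V,E)$, and the ordinary spectrum is $n(E)=\int_0^En(Q,E)\,\dd Q$. The two resolved spectra therefore carry the same information.

On each energy shell we use the coordinates
\begin{align}
(X,Y,Z)=\frac1E\left(V-Q,\ \Omega\,{\bf r}\cdot{\bf p},\ \Omega L\right).
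\end{align}
They lie on the unit sphere because $\Omega^2r^2p^2=4QV$, and they fix $({\bf r},{\bf p})$ up to a rigid rotation. This is the Hopf map, a version of which is familiar in the ray description of Gaussian beams~\cite{Dennis17}. The azimuth about the $X$ axis is $\phi=\phi_p-\phi_r$, so the measure (\ref{eq:measure}) is uniform on the sphere. Hamilton's equations give $\dot X=2\Omega Y$, $\dot Y=-2\Omega X$ and $\dot Z=0$.

Write $\av{\cdot}_E$ for an average over the photons of energy $E$. An ergodic gas has $\av{Z^2}_E=1/3$, so it has zero \emph{angular-momentum deficit}
\begin{align}
\varepsilon(E)=1-\frac{3\Omega^2\av{L^2}_E}{E^2}=-2\av{P_2(Z)}_E ,
\label{eq:eps}
\end{align}
where $P_j$ is a Legendre polynomial. The largest possible value, $\varepsilon=1$, means that all photons move on lines through the trap centre.

\section{Model}

Let $u({\bf r})\in[0,1]$ be the excited fraction of the dye. The emission, absorption and mirror-loss rates $B>0$, $A>0$ and $\kappa\geq0$ are arbitrary functions of photon energy, independent of the pump. For closely spaced modes we use the model of Ref.~\cite{KK} in ray-optics form,
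\begin{align}
\frac{\dd f}{\dd t}=Bu\,(1+f)-\left[\kappa+A(1-u)\right]f ,
\label{eq:kinetic}
\end{align}
with the derivative taken along a classical orbit. The version with discrete modes is \eqnref{eq:KK} below.

We do not need the equation for $u$. Our general results hold for every profile, so they hold for the self-consistent one, however it is shaped by pumping, re-absorption, spontaneous emission and hole burning.

Far below threshold the products $uf$ are negligible. Define $\gamma=\kappa+A$ and $W=B/\gamma$. Integration along the orbit gives the unique steady state which is bounded on each shell:
\begin{align}
f=W\!\int_0^\infty\!\dd t\,\gamma\ee^{-\gamma t}\,
u\!\left({\bf r}\cos\Omega t-\frac{\bf p}{m\Omega}\sin\Omega t\right).
\label{eq:solution}
\end{align}
The Kennard--Stepanov relation is $B/A\propto\ee^{-\beta E}$, where $\beta=1/k_BT$ and $T$ is the dye temperature. By \emph{good mirrors} we mean the limit $\kappa/A\to0$ with this relation, so that $W\propto\ee^{-\beta E}$. Loss by spontaneous emission remains arbitrary. We assume good mirrors only where stated.

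\section{Momentum space}

\subsection{Momentum-resolved spectra: $n(Q,E)$}

Rigid rotations commute with the motion. Averaging \eqnref{eq:solution} over them replaces $u$ by its azimuthal average, which we write as $\bar u(V)$. On a shell $V=E(1+X)/2$, and we expand $\bar u=\sum_j(2j+1)u_jP_j(X)$ in mean square, with
\begin{align}
u_j(E)=\frac1E\int_0^E\dd v\,\bar u(v)\,P_j(2v/E-1).
\label{eq:uj}
\end{align}
At a time $t$ earlier, $X$ had the value $X\cos2\Omega t-Y\sin2\Omega t$. For unit vectors, the Legendre addition theorem~\cite{DLMF} says that the average of $P_j({\bf a}\cdot{\bf x})$ over rotations of ${\bf x}$ about ${\bf b}$ is $P_j({\bf a}\cdot{\bf b})P_j({\bf b}\cdot{\bf x})$. Taking ${\bf b}$ along $X$ gives the resolved spectrum for any profile and absorption rate:
\begin{align}
n(Q,E)&=W\sum_j(2j+1)\,c_j\,u_j\,P_j(1-2Q/E),
\label{eq:nQE}\\
c_j&=\int_0^\infty\dd t\,\gamma\ee^{-\gamma t}P_j(\cos2\Omega t).\nonumber
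\end{align}
The first three coefficients are
\begin{align}
c_0=1,\quad c_1=\frac{\gamma^2}{\gamma^2+4\Omega^2},\quad
c_2=\frac{\gamma^2+4\Omega^2}{\gamma^2+16\Omega^2}.
\end{align}
Taking ${\bf b}$ along $Z$ instead, the mean occupancy at given $E$ and $L$ is $W\sum_j(2j+1)P_j(0)u_jP_j(Z)$. Since $P_2(0)=-1/2$, orthogonality gives
\begin{align}
\varepsilon=\frac{u_2}{u_0},\qquad
\av{P_2(1-2Q/E)}_E=c_2\,\varepsilon .
\label{eq:measure eps}
\end{align}
The deficit can thus be read from a cut through the resolved spectrum \emph{at fixed energy}. The signal is never washed out, because $1/4\leq c_2\leq1$.

\subsubsection{Reconstruction}

Define the reduced spectrum $s(E)=n(E)/[E\,W(E)]$. Up to a constant, it is the spectrum divided by that of a uniformly excited cavity, a ratio from which the spectral response of the detector cancels. Integrating \eqnref{eq:nQE} over $Q$ gives $s=u_0$, and so
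\begin{align}
\bar u(E)=\frac{\dd}{\dd E}\left[E\,s(E)\right].
\label{eq:invert}
\end{align}
For a round, centred spot $u=\bar u$. Given the rates, Eqns.~(\ref{eq:invert}) and (\ref{eq:solution}) then reconstruct the whole four-dimensional distribution from the ordinary spectrum.

\subsubsection{Ergodicity}

We now eliminate the unknown profile, which need not be round or centred. Insert $P_2(2x-1)=1-6x(1-x)$ into Eqns.~(\ref{eq:uj}) and (\ref{eq:measure eps}):
\begin{align}
E^3(1-\varepsilon)\,s=6\int_0^E\dd v\,\bar u(v)\,v\,(E-v).
\label{eq:step}
\end{align}
Using \eqnref{eq:invert} and integrating by parts,
\begin{align}
\varepsilon(E)=1-\frac{6}{E^3s(E)}\int_0^E\dd v\,v\,(2v-E)\,s(v).
\label{eq:law int}
\end{align}
There is also a local form. The second derivative of the right side of \eqnref{eq:step} is $6E\bar u=6E(Es)'$, whereas $(E^3s)''=6E(Es)'+E^3s''$. Subtracting,
\begin{align}
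\frac{\dd^2}{\dd E^2}\left[E^3\,\varepsilon\,s\right]=E^3\,\frac{\dd^2s}{\dd E^2},
\label{eq:law}
\end{align}
in the sense of distributions if $u$ is not smooth. This identity contains neither the pump profile nor $\gamma/\Omega$. \emph{On any energy interval where the gas is ergodic, the reduced spectrum is a straight line.} We draw three consequences.

First, suppose that two pump spots gave ergodic Boltzmann distributions at different temperatures on a common interval. The ratio of their reduced spectra would be a non-constant exponential, and also a ratio of linear functions, which is impossible. An ergodic gas therefore cannot have a spot-dependent temperature, whatever the functions $A$, $B$ and $\kappa$. Quantitatively, if $s(v)\propto\ee^{-bv}$ for $0<v<E$ with $b>0$, two integrations of \eqnref{eq:law} give
\begin{align}
\varepsilon(E)=\frac{b^2}{E^3}\int_0^E\!\dd v\,(E-v)v^3\ee^{b(E-v)}\geq\frac{(bE)^2}{20}.
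\label{eq:quant}
\end{align}

Second, an ergodic gas can look only slightly cold, whatever the shape of its spectrum. If it is ergodic for all $E<E_*$, then $s=s_0-s_1E$ there. Positivity of $\bar u=s_0-2s_1E$ requires
\begin{align}
s(E_*)\geq s(0)/2 .
\end{align}
Equality is reached for $u\propto\max(1-V/E_*,0)$ as $\gamma/\Omega\to0$, since the time average of $V$ is $E/2$ on every orbit.

Third, let the number of excited molecules be finite and non-zero. By \eqnref{eq:step}, $1-\varepsilon$ is the average of $6(v/E)(1-v/E)$ over $0<v<E$ with the integrable weight $\bar u(v)$. Dominated convergence gives $\varepsilon\to1$ as $E\to\infty$. The high-energy tail always has the largest possible deficit.

\subsection{Gaussian pump spots}

It remains to explain the observation of Ref.~\cite{MWN}. When spontaneous emission out of the cavity dominates, a weak pump gives a profile $u$ proportional to its own intensity~\cite{KK}. We therefore take $u\propto\ee^{-r^2/2\sigma^2}=\ee^{-\alpha V}$, with $\alpha=1/m\Omega^2\sigma^2$.

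\subsubsection{Factorisation}

Consider $\gamma/\Omega\to0$. Folded onto one period, the weight in \eqnref{eq:solution} is uniform to within a factor $\ee^{\pm2\pi\gamma/\Omega}$, so $f/W$ becomes the time average of $u$. Along an orbit $V$ oscillates sinusoidally about $E/2$, with amplitude
\begin{align}
\tfrac12\sqrt{E^2-\Omega^2L^2}=\tfrac12\left|Q+V\ee^{2i\phi}\right|,
\label{eq:amp}
\end{align}
where we used $\Omega^2L^2=4QV\sin^2\phi$. In terms of the modified Bessel function $I_0$, the Gaussian spot gives
\begin{align}
f\propto W(E)\,\ee^{-\alpha E/2}\,
I_0\!\left(\tfrac{\alpha}{2}\sqrt{E^2-\Omega^2L^2}\right).
\label{eq:fGauss}
\end{align}
This depends on $L$ at every energy. With $a=\alpha E/2$, radial orbits are $I_0(a)$ times more occupied than circular ones, and \eqnref{eq:step} gives $\varepsilon=1-3(a\coth a-1)/a^2$.

By \eqnref{eq:amp}, the potential energy along the orbit is $[E+Q\cos\theta+V\cos(\theta+2\phi)]/2$, where $\theta$ is the phase of the oscillation. When $\theta$ and $\phi$ are averaged uniformly, $\theta$ and $\theta+2\phi$ are independent uniform angles. Halving them, we have for any profile
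\begin{align}
n(Q,E)=W(E)\av{\bar u\!\left(Q\cos^2\theta_1+V\cos^2\theta_2\right)}_{\theta_1,\theta_2}.
\label{eq:two angles}
\end{align}
For $\bar u\propto\ee^{-\alpha V}$ the two averages separate. With good mirrors,
\begin{align}
n(Q,E)&\propto F(Q)\,F(E-Q),\nonumber\\
F(x)&=\ee^{-(\beta+\alpha/2)x}\,I_0(\alpha x/2).
\label{eq:factor}
\end{align}
Measured from its cutoff at $E=Q$, \emph{the spectrum has exactly the same shape at every momentum}. Any fit which depends only on this shape returns a momentum-independent temperature.

No other smooth profile $\bar u$ has this property in the present limit. Suppose that the average in \eqnref{eq:two angles} equals $h_1(Q)h_2(V)$. At $V=0$ it is the Abel transform $\pi^{-1}\int_0^Q\bar u(v)[v(Q-v)]^{-1/2}\dd v$, which is injective, so $h_2(0)\neq0$. Its $V$ derivative at $V=0$ is the Abel transform of $\bar u'/2$. Injectivity then gives $\bar u'=2[h_2'(0)/h_2(0)]\,\bar u$, which is the Gaussian. A momentum-independent line shape here tests the shape of the spot.

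\subsubsection{Fitted temperature}

The maximum-likelihood fit of an exponential with a cutoff sets $k_BT_{\rm fit}$ equal to the mean of $E-Q$. We have $\int_0^\infty F\,\dd x=[\beta(\beta+\alpha)]^{-1/2}$, and its logarithmic derivative with respect to $\beta$ gives
\begin{align}
T_{\rm fit}=\frac T2\left(1+\frac{\sigma^2}{\sigma^2+\sigma_T^2}\right),
\qquad\sigma_T^2=\frac{k_BT}{m\Omega^2}.
\label{eq:Tfit}
\end{align}
The temperature is independent of momentum and increases with spot size. These are the two trends reported in Ref.~\cite{MWN}. Table~\ref{tab} shows how far from ergodic the same states are.

\begin{table}[htb]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\sigma/\sigma_T$ & $T_{\rm fit}/T$ & $\varepsilon$ & radial/circular & contrast\\
\hline
$2$ & 0.90 & 0.004 & 1.02 & 1.01\\
$1$ & 0.75 & 0.06 & 1.27 & 1.12\\
$1/2$ & 0.60 & 0.44 & 11.3 & 2.2\\
$1/3$ & 0.55 & 0.70 & $1.1\times10^3$ & 3.6
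\end{tabular}
\end{ruledtabular}
\caption{Values of the closed forms for a Gaussian spot. The last three columns are at $E=2k_BT$, where $a=\sigma_T^2/\sigma^2$. The contrast is $n(0,E)/n(E/2,E)=I_0(a)/I_0(a/2)^2$, which would be 1 in an ergodic gas.}
\label{tab}
\end{table}

\subsubsection{Finite absorption rate}

The temperature stays nearly independent of momentum when $\gamma/\Omega$ is not small. Keep good mirrors and let $\gamma$ be any constant. Use units $k_BT=1$ and set $\eta=\sigma_T^2/(\sigma^2+\sigma_T^2)<1$. Equation~(\ref{eq:solution}) is a mixture, with weight $\gamma\ee^{-\gamma t}$, of Gaussian clouds of age $t$. With $S=\sin^2\Omega t$, their moments are
\begin{align}
\av{Q}_t&=1-\eta S,\qquad\av{V}_t=1-\eta(1-S),\nonumber\\
\av{Q^2}_t&=2\av{Q}_t^2,\nonumber\\
\av{QV}_t&=\av{Q}_t\av{V}_t+\eta^2S(1-S).
\end{align}
Let $y=4\Omega^2/\gamma^2$. The averages of $\cos2\Omega t$ and $\cos4\Omega t$ over ages are $c_1=1/(1+y)$ and $1/(1+4y)$. Hence
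\begin{align}
{\rm Cov}(Q,V)&=\frac{\eta^2}{4}\left[c_1^2-\frac1{1+4y}\right],\nonumber\\
{\rm Var}\,Q&\geq\av{Q}^2\geq\tfrac14(1+c_1)^2 .
\end{align}
Their ratio is the intensity-weighted least-squares slope of $k_BT_{\rm fit}$ against $Q$. Its magnitude is at most
\begin{align}
\frac{y\,|2-y|}{(2+y)^2(1+4y)}<\frac1{22}.
\end{align}
The last inequality holds because $4-24y+39y^2+4y^3$ and $4+64y-5y^2+4y^3$ are positive for $y\geq0$. On average, the fitted temperature changes by less than 5\% of $T$ per $k_BT$ of kinetic energy, for every spot size and every constant absorption rate.

\section{Mode space}

We now keep the modes discrete and allow any pump power. Lengths are in units of $\sqrt{\hbar/m\Omega}$. Level $N$ lies $N\hbar\Omega$ above the ground mode and contains the $N+1$ Laguerre--Gauss modes $\psi_{N\ell}$, with $\ell=-N,-N+2,\dots,N$. In our notation, the equation of Ref.~\cite{KK} for the photon correlation matrix $\mathsf n$, with all coherences retained, is
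\begin{align}
\dot{\mathsf n}={}&i[\omega,\mathsf n]-\tfrac12\{\kappa,\mathsf n\}\nonumber\\
&+\tfrac12\left[\mathsf u\mathsf B(\mathsf n+1)-(1-\mathsf u)\mathsf A\mathsf n+{\rm H.c.}\right].
\label{eq:KK}
\end{align}
Here $\mathsf u$ is the matrix of $u({\bf r})$ between modes. The matrices $\omega$, $\kappa$, $\mathsf A$ and $\mathsf B$ are diagonal and constant on each level, and the real parts of the last two are $A_N$ and $B_N$. Let $\mathsf n_N$ and $\mathsf u_N$ be the blocks within level $N$. Far below threshold the products of $\mathsf u$ and $\mathsf n$ drop out, and the steady state is $\mathsf n_N=W_N\mathsf u_N$.

A level is ergodic if all its modes have the same occupancy $\nu_N$ and no coherence with any other mode. At any pump power, its block of \eqnref{eq:KK} in the steady state then reads
\begin{align}
\mathsf u_N=\frac{\gamma_N\nu_N}{B_N+(A_N+B_N)\nu_N}\,\mathsf 1 .
\label{eq:ergodic level}
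\end{align}

\subsection{Ergodicity at any pump power}

Define $G_N={\rm Tr}\,\mathsf u_N$ and $\Lambda_N={\rm Tr}(\ell^2\mathsf u_N)$, and
\begin{align}
s_N&=\frac{G_N}{N+1},\qquad w_N=\sum_\ell\ell^2=\frac{N(N+1)(N+2)}3,\nonumber\\
D_N&=w_Ns_N-\Lambda_N\equiv w_N\,\varepsilon_N\,s_N .
\end{align}
By \eqnref{eq:ergodic level}, $D_N=0$ on an ergodic level. Far below threshold, $s_N$ and $\varepsilon_N$ are the reduced spectrum and the angular-momentum deficit of the photons.

Mehler's formula~\cite{DLMF}, for two points at radius $r$ separated by an angle $\varphi$, states that for $0<z<1$
\begin{align}
\sum_{N,\ell}z^N\ee^{i\ell\varphi}|\psi_{N\ell}|^2
=\frac{\exp\left[-r^2\,\frac{1+z^2-2z\cos\varphi}{1-z^2}\right]}{\pi(1-z^2)} .
\end{align}
Call its value at $\varphi=0$ $K_z(r)$. Then $G(z)=\sum_NG_Nz^N=\int uK_z\,\dd^2{\bf r}$. Define $\Lambda(z)=\sum_N\Lambda_Nz^N$ and $M(z)=\int r^2uK_z\,\dd^2{\bf r}$. Two derivatives in $\varphi$, or one in $z$, give
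\begin{align}
\Lambda=\frac{2zM}{1-z^2},\qquad
zG'=\frac{2z^2G}{1-z^2}+\frac{2zM}{(1+z)^2}.
\label{eq:LM}
\end{align}
Eliminating $M$ removes all reference to the profile:
\begin{align}
zG'=\frac{2z^2}{1-z^2}\,G+\frac{1-z}{1+z}\,\Lambda .
\label{eq:gen}
\end{align}
Multiply by $1-z^2$ and compare coefficients of $z^{N+1}$. With $\delta^2x_N=x_{N+1}-2x_N+x_{N-1}$, the result is $\delta^2\Lambda_N=(N+1)(G_{N+1}-G_{N-1})$. Since $w_N-w_{N-1}=N(N+1)$, this is equivalent to
\begin{align}
\delta^2D_N=w_N\,\delta^2s_N\quad(N\geq1),
\label{eq:qlaw}
\end{align}
with $D_0=D_1=0$. This is the exact counterpart of \eqnref{eq:law}. Across any run of consecutive ergodic levels, $s_N$ is linear in $N$.

\emph{With good mirrors, four consecutive levels cannot be ergodic with Bose--Einstein occupancies at a temperature $T'\neq T$, at any pump power.} If they were, \eqnref{eq:ergodic level} would give $s_N=1/(1+\zeta_N)$, with $\zeta_N\propto q^N$ and $q=\ee^{(\beta'-\beta)\hbar\Omega}\neq1$. Then
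\begin{align}
\delta^2s_N=\frac{\zeta_N(\zeta_N-1)(q+q^{-1}-2)}{(1+\zeta_N)(1+q\zeta_N)(1+\zeta_N/q)} .
\end{align}
This vanishes for at most one $N$, but it must vanish on both middle levels.

\emph{Far below threshold, with any mirror loss, two spots cannot give ergodic Boltzmann occupancies at different temperatures on the same four consecutive levels.} Otherwise $\lambda_1(x)-q^x\lambda_2(x)$ would have four zeros, with $\lambda_{1,2}$ linear, $\lambda_2\not\equiv0$ and $q\neq1$. By Rolle's theorem its second derivative would have two zeros. That derivative is $q^x$ times a non-zero polynomial of degree at most one, a contradiction.

\emph{If $0<\int u\,\dd^2{\bf r}<\infty$, then $\limsup\varepsilon_N=1$, so infinitely many levels are non-ergodic, at any pump power and mirror loss.} To see this, put $\xi=r^2(1-z)/(1+z)$ and let $z\to1$. By dominated convergence,
\begin{align}
(1-z)G&\to\frac1{2\pi}\int u\,\dd^2{\bf r}>0,\nonumber\\
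(1-z)^2M&=\frac1\pi\int u\,\xi\ee^{-\xi}\,\dd^2{\bf r}\to0 .
\end{align}
Hence $(1-z)^3\Lambda\to0$ by \eqnref{eq:LM}. If $1-\varepsilon_N\geq c>0$ for all large $N$, then $\Lambda_N\geq cN^2G_N/3$ for those $N$. The Cauchy--Schwarz inequality and \eqnref{eq:gen} give
\begin{align}
\sum_NN^2G_Nz^N\geq\frac{(zG')^2}{G}\geq\left(\frac{2z^2}{1-z^2}\right)^2G .
\end{align}
Thus $(1-z)^3\Lambda$ would stay away from zero, a contradiction.

\subsection{Lowest effective temperature}

Far below threshold and with good mirrors, level $N$ holds a number of photons proportional to $G_Nz^N$, with $z=\ee^{-\beta\hbar\Omega}$. Dividing \eqnref{eq:gen} by $G$ gives a sum rule for averages over the whole gas:
\begin{align}
\av{N}=\frac{2}{\ee^{2\beta\hbar\Omega}-1}
+\tanh\!\left(\frac{\beta\hbar\Omega}2\right)\av{\ell^2}.
\label{eq:sum rule}
\end{align}
The maximum-likelihood Boltzmann fit to the ordinary spectrum defines $T_{\rm eff}$ by $\av{N}=2/(\ee^{\hbar\Omega/k_BT_{\rm eff}}-1)$. The first term of \eqnref{eq:sum rule} is exactly this expression at $T/2$, and the second is positive. Therefore
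\begin{align}
T_{\rm eff}>T/2
\end{align}
for every profile and every level spacing. The bound is sharp, because $\av{\ell^2}\propto M/G\to0$ as $u$ shrinks to the trap centre. Walker \textit{et al.}\ found $170\pm20$~K with room-temperature dye and a nearly diffraction-limited spot~\cite{Walker18}. That value lies just above the bound, but it is not a test, since their fit extends through threshold and their mirror loss is appreciable.

\subsection{The first mode to condense}

In Ref.~\cite{MWN} condensation began in the ground mode. The usual explanation is that this mode overlaps best with a central spot. We can prove this for every round profile which is non-increasing in $r$ and not constant.

In the variable $x=r^2$, mode $\psi_{N\ell}$ has probability density $x^{|\ell|}\mathcal L(x)^2\ee^{-x}$, where $\mathcal L$ is the orthonormal Laguerre polynomial of degree $(N-|\ell|)/2$. Its weight beyond $x_0>0$ is
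\begin{align}
\ee^{-x_0}\!\int_0^\infty\!\dd x\,(x+x_0)^{|\ell|}\mathcal L(x+x_0)^2\ee^{-x}\geq\ee^{-x_0}.
\end{align}
We used $(x+x_0)^{|\ell|}\geq x^{|\ell|}$, and the fact that an orthogonal polynomial uniquely minimises the norm among polynomials with the same leading term. For $N\geq1$ at least one step is strict. Every excited mode thus has less weight than the ground mode inside every centred disc. Superposing discs, the overlaps $u_{N\ell}=\int u|\psi_{N\ell}|^2\dd^2{\bf r}$ obey $u_{N\ell}<u_{00}$.

In the diagonal approximation of Ref.~\cite{KK}, the occupancies satisfy
\begin{align}
1+\frac1{n_{N\ell}}=\frac{\kappa_N+A_N(1-u_{N\ell})}{B_Nu_{N\ell}} .
\end{align}
With good mirrors it follows that $1+1/n_{N\ell}>\ee^{N\beta\hbar\Omega}(1+1/n_{00})$. Each excited mode stays below its equilibrium saturation value $1/(\ee^{N\beta\hbar\Omega}-1)$. Only the ground mode can condense for as long as the excitation profile remains monotonic.

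\section{Discussion}

\subsection{Limitations of the model}

Our results are derivations within the model of Ref.~\cite{KK}, and we have not refitted any data. We take the photons to be non-interacting, on the evidence of Ref.~\cite{MWN}, and do not tighten its bounds on the interaction strengths. The trap is assumed isotropic and harmonic, and the dye temperature uniform and independent of the pump. The statements about $E\to\infty$ need an unbounded trap. Equations~(\ref{eq:law int}) and (\ref{eq:law}) need only that it be harmonic up to the energy considered.

Mirror defects which mix angular momenta faster than $\gamma$ could make a real cavity more ergodic than the model. Our analysis does not exclude this for the apparatus of Ref.~\cite{MWN}, but \eqnref{eq:factor} shows that a momentum-independent temperature cannot establish it. The good-mirror limit may also be marginal near a far-detuned cutoff. In that case it is $n(Q,E)/W(E)$ which factorises, and \eqnref{eq:Tfit} is only approximate. The identities (\ref{eq:law}) and (\ref{eq:qlaw}) are unaffected by mirror loss.

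A direct test would compare the quadrupole moment in \eqnref{eq:measure eps} with the prediction of \eqnref{eq:law int}, which needs no knowledge of the pump spot. It requires known collection efficiency over the thermal range of emission angles. The position-resolved spectra of Ref.~\cite{MWN} are brightest near $Q=0$, which those authors attributed to their optics. Equation~(\ref{eq:factor}) predicts an intrinsic brightening there too, and an equal one at the trap centre. We cannot separate the two contributions from the published description.

\subsection{Conclusions}

We have obtained the below-threshold phase-space distribution of dye-microcavity photons, and shown how to reconstruct it from a spectrum when the spot is round and centred. The reported behaviour of the temperature follows from a state which is not ergodic. Any curvature of the reduced spectrum fixes a definite imbalance of angular momentum, so a temperature which depends on the pump spot is itself a sign of broken ergodicity. For wide spots the imbalance is of second order in the temperature shift, and energy alone is a good approximate description of the thermally occupied states. For spots smaller than the thermal cloud, angular momentum must be kept as well.

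\end{document}
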